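# Cohomogeneity two actions on symmetric spaces of noncompact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study proper isometric actions of cohomogeneity two on symmetric spaces of noncompact type, with no assumption on the rank and no polarity assumption. We describe fourteen families of such actions on irreducible spaces of rank at least three. We show that every cohomogeneity-two action arises by canonical extension from one of these families, from cohomogeneity-one actions, from a reductive action, or from a boundary component of rank at most two. When the isometry algebra is split, as for $\mathsf{SL}_n(\mathbb R)/\mathsf{SO}_n$, we settle the last case as well.

## 1. Introduction and main results

The cohomogeneity of a proper isometric action is the codimension of its principal orbits. Two actions are *orbit-equivalent* if an isometry carries the orbits of one onto those of the other.

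Cohomogeneity-one actions on irreducible compact symmetric spaces were classified by Kollross [Kol02]. The noncompact case took more than twenty years. It was begun by Berndt and Tamaru [BT03, BT04, BT13], continued in [DDR21, DDO23], and finished by Sanmartín-López and Solonenko [SS25]. Otero, Solonenko and Tamaru [OST26] then reduced spaces of mixed type to spaces of a single type. The main difficulty in the noncompact case comes from groups that lie in a parabolic subgroup but contain only part of its nilradical.

Much less is known in cohomogeneity two. The published classifications in the noncompact setting concern polar actions: hyperpolar foliations [BDT10], polar foliations of codimension two [DL23], and rank-one spaces such as $\mathbb CH^2$ [BD13]. In this article we treat arbitrary actions of cohomogeneity two and resolve the above difficulty in rank at least three.

We need some notation; details are in Section 2. Let $M=\mathsf G/\mathsf K$ be a symmetric space of noncompact type, with Cartan involution $\theta$ and simple roots $\Lambda$. A subset $\Phi\subseteq\Lambda$ determines a parabolic subalgebra $\mathfrak l_\Phi\oplus\mathfrak n_\Phi$ and a totally geodesic submanifold $F_\Phi=B_\Phi\times\mathsf A_\Phi$. The boundary component $B_\Phi$ has isometry algebra $\mathfrak g_\Phi$.

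The *canonical extension* of an action $\mathsf H\curvearrowright F_\Phi$ is the action of $\mathsf H\mathsf N_\Phi$ on $M$ [BT13, Dom15]. It has the same cohomogeneity. An action on $B_\Phi$ is regarded as one on $F_\Phi$ by adding $\mathsf A_\Phi$. We call an action on $F_\Phi$ *reductive* if it is given by a subalgebra of $\mathfrak g_\Phi\oplus\mathfrak a_\Phi$ whose projection to $\mathfrak g_\Phi$ is $\theta$-invariant.

The *degree* of a root is its restriction to $\mathfrak a_\Phi$, and $\mathfrak n^\delta$ is the sum of the root spaces of degree $\delta$. For $\alpha\in\Lambda\setminus\Phi$, let $\Phi_\alpha$ be the union of the components of $\Phi$ adjacent to $\alpha$. A nonzero subspace $W\subseteq\mathfrak n^\alpha$ is *elementary* in the following cases.

- **(E0)** $\Phi_\alpha=\varnothing$, and $W\subseteq\mathfrak g_\alpha$ is arbitrary.
- **(EA)** $\Phi_\alpha\cup\{\alpha\}$ has type $A_k$, $k\ge2$, with $\alpha$ at one end, and $W=\mathfrak n^\alpha$.
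- **(EB)** $\mathfrak g_{\Phi_\alpha\cup\{\alpha\}}$ is $\mathfrak{so}_{k,k+d}$, $\mathfrak{su}_{k,k+d}$, $\mathfrak{sp}_{k,k+d}$, $\mathfrak{so}_{2k+1}(\mathbb C)$ or $\mathfrak{so}^*_{4k+2}$, with $k\ge2$, $d\geq 1$, and $\alpha$ is the short simple root. Here $\mathfrak n^\alpha=\operatorname{Hom}_{\mathbb F}(\mathbb F^d,\mathbb F^k)$, with $d=1$ for the last two algebras, and $W=\operatorname{Hom}(\ell,\mathbb F^k)$ for an $\mathbb F$-line $\ell$.
- **(EC)** $\mathfrak g_{\Phi_\alpha\cup\{\alpha\}}$ is $\mathfrak{sp}_{2k}(\mathbb F)$, $k\ge3$, or $\mathfrak g_2(\mathbb F)$, the root $\alpha$ is the short end of the diagram, and $W=\mathfrak n^\alpha$.

In $\mathfrak{sp}_{2k}(\mathbb F)$, $\mathfrak g_2(\mathbb F)$ and $\mathfrak f_4(\mathbb F)$, the field is $\mathbb R$ (the split form) or $\mathbb C$.

Let $\mathfrak s\subseteq\mathfrak g_\Phi$ be a $\theta$-invariant subalgebra, and let $W\subseteq\mathfrak n_\Phi$ be a subspace such that $\mathfrak u=\mathfrak n_\Phi\ominus W$ is a subalgebra. We put
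$$\mathfrak h(\Phi,\mathfrak s,W)=\big(N_{\mathfrak l_\Phi}(\mathfrak s)\cap N_{\mathfrak l_\Phi}(\mathfrak u)\big)\oplus\mathfrak u .$$

**Theorem A.** *Let a connected Lie group act properly and isometrically with cohomogeneity two on a symmetric space $M$ of noncompact type. Then the action is orbit-equivalent to one of the following:*

*(a) The canonical extension of a reductive action on some $F_\Psi$.*

*(b) The canonical extension of a product of two cohomogeneity-one actions on a reducible boundary component $B_{\Psi_1}\times B_{\Psi_2}$.*

*(c) The action given by $\mathfrak g_\Phi\oplus\mathfrak a'\oplus(\mathfrak n_\Phi\ominus W)$, where $\mathfrak a'$ is a hyperplane in $\mathfrak a_\Phi$ and $W$ is elementary of type* (EA), (EB) *or* (EC).

*(d) The canonical extension, from an irreducible boundary component $B_\Psi$ of rank at least three, of the action given by one of the subalgebras $\mathfrak h(\Phi,\mathfrak s,W)\subseteq\mathfrak g_\Psi$ in Table 1.*

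*(e) The canonical extension of an action on $B_\Psi$ with $|\Psi|=2$, or on $F_\Psi$ with $|\Psi|=1$.*

*Conversely, all the actions in (b), (c) and (d) have cohomogeneity two.*

**Table 1.**

| | $\mathfrak g_\Psi$ | $\Psi\setminus\Phi$ | $\mathfrak s$ | $W$ |
|---|---|---|---|---|
| 1 | any | adjacent $\alpha,\beta$ | $\mathfrak g_\Phi$ | sum of elementary subspaces of $\mathfrak n^\alpha$ and $\mathfrak n^\beta$ |
| 2 | $\mathfrak{sp}_{2n}(\mathbb F)$ | $\alpha_1$ | $\mathfrak g_\Phi$ | $\mathfrak n^{\alpha_1}\oplus w$, $\ w\subseteq\mathfrak n^{2\alpha_1}\cong\mathbb F$ |
| 3 | $\mathfrak u(V)$ of type $B_n$ or $BC_n$ | $\alpha_j,\alpha_n$ | $\mathfrak g_\Phi$ | $\operatorname{Hom}(\ell,\mathbb F^{n-j})\oplus\operatorname{Hom}(\ell,\mathbb F^{j})\subseteq\mathfrak n^{\alpha_n}\oplus\mathfrak n^{\alpha_j+\alpha_n}$ |
| 4 | $\mathfrak{sp}_{2n}(\mathbb F)$ | $\alpha_{n-1}$ | $\mathfrak g_\Phi$ | $\mathfrak n^{\alpha_{n-1}}$ |
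| 5 | $\mathfrak f_4(\mathbb F)$ | $\alpha=\alpha_3$ or $\alpha_4$ | $\mathfrak g_\Phi$ | $\mathfrak n^\alpha$ |
| 6 | $\mathfrak{so}_{n,n}$, $\mathfrak{so}_{2n}(\mathbb C)$ | $\alpha_{n-1},\alpha_n$ | $\mathfrak g_\Phi$ | graph of a $\mathfrak g_\Phi$-isomorphism between elementary subspaces of the two degrees |
| | $\mathfrak{so}_{3,q}$, $\mathfrak{su}_{3,q}$ ($q\ge4$), $\mathfrak{so}_7(\mathbb C)$ | $\alpha_1,\alpha_3$ | $\mathfrak g_\Phi$ | the same |
| 7 | $\mathfrak u(V)$ | $\alpha_j$, with $V'$ of positive Witt index | stabilizer of a nonisotropic line $\ell\subset V'$ | $\operatorname{Hom}(\ell,\mathbb F^j)$ |
| 8 | $\mathfrak{sp}_{2n}(\mathbb F)$ | $\alpha_1$ | $\mathfrak{sp}_2(\mathbb F)\oplus\mathfrak{sp}_{2n-4}(\mathbb F)$ | $\mathbb F^2\subset\mathbb F^{2n-2}$ |
| 9 | $\mathfrak{su}_{3,3}$ | $\alpha_1$ | $\mathfrak{sp}_4(\mathbb R)$ | $\mathbb R^4\subset\mathbb C^4$ |
| 10 | $\mathfrak f_4(\mathbb F)$ | $\alpha_4$ | $\mathfrak{sl}_4(\mathbb F)$ | $\mathbb F^4\subset\mathbb F^8$ |
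| 11 | $\mathfrak f_4(\mathbb F)$ | $\alpha_4$ | $\mathfrak g_2(\mathbb F)$ | $w\subseteq(\mathfrak n^{\alpha_4})^{\mathfrak s}\cong\mathbb F$ |
| 12 | $\mathfrak e_7^{-25}$ | $\alpha_1$ | $\mathfrak{su}_{1,5}$ | $w\subseteq(\mathfrak n^{\alpha_1})^{\mathfrak s}\cong\mathbb R^2$ |
| 13 | $\mathfrak{sl}_4(\mathbb H)$ | $\alpha_2$ | diagonal $\mathfrak{sl}_2(\mathbb H)$ | $(\mathfrak n^{\alpha_2})^{\mathfrak s}\cong\mathbb R$ |
| 14 | $\mathfrak{sp}_6(\mathbb F)$ | $\alpha_2$ | diagonal $\mathfrak{sl}_2(\mathbb F)$ | $w\subseteq(\mathfrak n^{\alpha_2})^{\mathfrak s}\cong\mathbb F$ |

Restricted simple roots are numbered as in Bourbaki. The classical algebras $\mathfrak u(V)$ and the space $V'$ are described in Subsection 2.3. In rows 11–14, $\mathfrak s$ is embedded so that its fixed space is nonzero. In rows 3 and 7 with $j=1$, the summand $\operatorname{Hom}(\ell,\mathbb F^j)$ may be replaced by a real subspace $w$. Every freely chosen subspace $w$, including one of type (E0) in row 1, must be nonzero, and the isotropy group at the base point must be transitive on its unit sphere. The last condition is vacuous when $\dim w=1$.

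**Remark 1.1.** Theorem A leaves two classes unlisted. The first is (a). A $\theta$-invariant subalgebra has a compact dual with the same slice representation [Kol11], so this is a problem about compact groups. The second is (e), which we solve only for split algebras. As in [SS25], we do not decide when two listed actions are orbit-equivalent.

**Theorem B.** *Suppose that $\mathfrak g$ is split. Then item (e) of Theorem A can be replaced by the following subalgebras, all of which act with cohomogeneity two. Here $\alpha\ne\beta$ are simple roots and $E_\alpha,E_\beta$ are nonzero root vectors.*

*(i) $\{X+\lambda(X)E_\alpha: X\in\ker\alpha\}\oplus(\mathfrak n\ominus\mathfrak g_\alpha)$, where $\lambda\in(\ker\alpha)^*$.*

*(ii) $\ker(\alpha-\beta)\oplus(\mathfrak n\ominus\mathbb R(E_\alpha+E_\beta))$.*

*(iii) $\mathfrak a\oplus(\mathfrak n\ominus(\mathfrak g_\alpha\oplus\mathfrak g_\beta))$, where $\alpha,\beta$ are adjacent.*

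*(iv) $\mathfrak a\oplus(\mathfrak n\ominus(\mathfrak g_\alpha\oplus\mathfrak g_{\alpha+\beta}))$, where $\alpha,\beta$ are adjacent and $\alpha$ is shorter.*

*(v) $\mathfrak l_{\{\beta\}}\oplus(\mathfrak n_{\{\beta\}}\ominus(\mathfrak g_\alpha\oplus\mathfrak g_{\alpha+\beta}\oplus\mathfrak g_{2\alpha+\beta}))$, with $\alpha,\beta$ as in (iv).*

*(vi) $\mathfrak k_{\{\alpha\}}\oplus\mathfrak a_{\{\alpha\}}\oplus(\mathfrak n_{\{\alpha\}}\ominus W)$, where $\{\alpha,\beta\}$ has type $B_2$, $\alpha$ is shorter, and $W\subset\mathfrak n^\beta$ is the line fixed by $\mathfrak k_{\{\alpha\}}\cong\mathfrak{so}_2$.*

**Example 1.2.** On $\mathsf{SL}_n(\mathbb R)/\mathsf{SO}_n$, the actions outside (a), (b), (c) are given by (i)–(iii), by row 1, and by rows 6 and 7 for $\mathfrak{sl}_4(\mathbb R)\cong\mathfrak{so}_{3,3}$. For the split spaces of types $D_n$, $E_6$, $E_7$, $E_8$, one only has to add rows 6 and 7 for $\mathfrak{so}_{k,k}$, $k\geq4$.

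The proof has three steps. First we reduce to algebraic groups. We then place such a group in a *smallest* parabolic subgroup, whereas [BT13] uses a maximal one. Its slice representation splits into a part tangent to $F_\Phi$ and a part $W\subseteq\mathfrak n_\Phi$. Finally, we use that $W$ is a module over the whole reductive part of the group, not just over its maximal compact subgroup.

Such embeddings into parabolic subgroups are standard for spherical varieties. For split $\mathfrak g$, our algebraic examples should be compared with the complex classifications of Wasserman [Was96] and Panyushev [Pan95], which we do not use.

Section 2 collects background material, and Section 3 establishes the normal form. Sections 4 and 5 treat algebraic groups that act on $F_\Phi$ transitively and with cohomogeneity one, respectively. Section 6 completes the proofs.

## 2. Preliminaries

We refer to [Kna02, OV94] for the structure and tables of real semisimple Lie algebras. All acting groups are closed connected subgroups of $\mathsf G=I^0(M)$. The base point is $o$, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ carries the inner product $-\mathcal B(X,\theta Y)$, where $\mathcal B$ is the Killing form.

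### 2.1. Isometric actions

The cohomogeneity of a proper action equals that of its slice representation at any point. A representation of a compact connected group on a sum of $k$ nonzero invariant subspaces has cohomogeneity at least $k$. Equality means that the group is transitive on the product of their unit spheres, where one-dimensional summands are disregarded. We then call the summands *jointly transitive*, or simply *transitive* if $k=1$.

**Lemma 2.1.** *If $\mathsf H\subseteq\mathsf H'$ have the same cohomogeneity, then they have the same orbits.*

*Proof.* At a point regular for both groups, the $\mathsf H$-orbit is open and closed in the $\mathsf H'$-orbit. Such points are dense, so every continuous $\mathsf H$-invariant function is $\mathsf H'$-invariant. These functions separate the $\mathsf H$-orbits. ∎

In particular, if a cohomogeneity-two action on $B_{\Psi_1}\times B_{\Psi_2}$ is contained in a product of two nontransitive actions, then it has the same orbits as that product.

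### 2.2. Parabolic subalgebras

The Levi factor $\mathfrak l_\Phi$ is the direct sum of $\mathfrak g_\Phi$, of $\mathfrak a_\Phi=\bigcap_{\gamma\in\Phi}\ker\gamma$, and of a compact ideal. We write $\mathfrak k_\Phi=\mathfrak l_\Phi\cap\mathfrak k$ and $\mathfrak b_\Phi=\mathfrak g_\Phi\cap\mathfrak p$.

The degrees of the roots $\alpha\in\Lambda\setminus\Phi$ are called *simple*. The corresponding spaces $\mathfrak n^\alpha$ generate $\mathfrak n_\Phi$. Since $\mathfrak n$ is generated by the simple root spaces, the lowest weight vectors of the $\mathfrak g_\Phi$-module $\mathfrak n^\alpha$ form exactly $\mathfrak g_\alpha$. Hence every nonzero submodule of $\mathfrak n^\alpha$ meets $\mathfrak g_\alpha$, and the simple ideals acting nontrivially on it are those of $\mathfrak g_{\Phi_\alpha}$.

By $\mathfrak{sl}_2$-theory, nonproportional roots $\gamma,\rho$ satisfy
$$\langle\gamma,\rho\rangle>0\ \Longrightarrow\ \mathfrak g_\gamma=[X,\mathfrak g_{\gamma-\rho}]\quad\text{for every nonzero }X\in\mathfrak g_\rho. \tag{1}$$

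Suppose that $\mathfrak n_\Xi\subseteq\mathfrak h\subseteq\mathfrak l_\Xi\oplus\mathfrak n_\Xi$. Then $\mathsf H$ has the same orbits as the canonical extension of its action on $F_\Xi$. If $\mathfrak h$ contains $\mathfrak g_{\Xi'}$ for a component $\Xi'$ of $\Xi$, that component can be discarded, because its Iwasawa subgroup is also transitive on $B_{\Xi'}$.

Let $\Psi$ be the union of the remaining components. If also $\mathfrak a_\Xi\subseteq\mathfrak h$, the action is extended from $B_\Psi$. We may then replace $\mathfrak g$ by $\mathfrak g_\Psi$, and $\mathfrak h$ by the projection of $\mathfrak h\cap\mathfrak l_\Xi$. We call this *localizing*.

### 2.3. Classical algebras

For $\mathfrak{sl}_n(\mathbb F)$ and $\Phi=\Lambda\setminus\{\alpha_j\}$, the nilradical is abelian and equals $\operatorname{Hom}(\mathbb F^{n-j},\mathbb F^j)$.

Every other classical algebra is the algebra $\mathfrak u(V)$ of traceless infinitesimal isometries of a nondegenerate form $h$ on an $\mathbb F$-vector space $V$. The form is symmetric or symplectic over $\mathbb R$ or $\mathbb C$, Hermitian over $\mathbb C$ or $\mathbb H$, or skew-Hermitian over $\mathbb H$. Its Witt index is the rank $n$.

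A maximal parabolic subalgebra stabilizes an isotropic subspace $\mathbb F^j$. Put $V'=(\mathbb F^j)^\perp/\mathbb F^j$. Then $\mathfrak g_\Phi$ is the noncompact part of $\mathfrak{sl}_j(\mathbb F)\oplus\mathfrak u(V')$.

- If $V'\neq0$, then $\mathfrak n^{\alpha_j}=\operatorname{Hom}(V',\mathbb F^j)$, and $\mathfrak n^{2\alpha_j}$ is the space of all symmetric, alternating, Hermitian or skew-Hermitian forms in $j$ variables, according to the type of $h$.
- If $V'=0$, then $\mathfrak n_\Phi$ is abelian and is such a space of forms. In type $D_n$, both $\alpha_{n-1}$ and $\alpha_n$ are of this kind.

For $v\subseteq V'$, we regard $\operatorname{Hom}(v,\mathbb F^j)$ as the space of maps vanishing on the orthogonal complement of $v$.

## 3. A normal form for isometric actions

### 3.1. Algebraic subgroups

We call $\mathsf H$ *algebraic* if it is the identity component of a real algebraic subgroup of $\operatorname{Aut}(\mathfrak g)$.

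**Proposition 3.1.** *Up to conjugation, an algebraic subgroup has Lie algebra*
$$\mathfrak h=\mathfrak l\oplus\mathfrak u,\qquad \mathfrak l=\mathfrak s\oplus\mathfrak c\oplus\mathfrak a'\subseteq\mathfrak l_\Phi,\qquad \mathfrak u=\mathfrak n_\Phi\ominus W.$$
*Here $\mathfrak l$ is $\theta$-invariant and lies in no proper parabolic subalgebra of $\mathfrak l_\Phi$. Its ideal $\mathfrak s\subseteq\mathfrak g_\Phi$ is semisimple without compact factors, $\mathfrak c\subseteq\mathfrak k_\Phi$, and $\mathfrak a'\subseteq\mathfrak a_\Phi$. The space $W$ is $\mathfrak l$-invariant. The slice representation at $o$ is that of $\mathsf K_{\mathsf L}=\mathsf K\cap\mathsf L$ on*
$$\nu_b\oplus\nu_a\oplus W,\qquad \nu_b=\mathfrak b_\Phi\ominus(\mathfrak s\cap\mathfrak p),\quad \nu_a=\mathfrak a_\Phi\ominus\mathfrak a'. \tag{2}$$

*Proof.* Take a parabolic subalgebra that is minimal among those containing $\mathfrak h$, and conjugate it to $\mathfrak l_\Phi\oplus\mathfrak n_\Phi$. The image of $\mathfrak h$ in $\mathfrak l_\Phi$ lies in no proper parabolic subalgebra. By the Borel–Tits theorem [BoT71], its unipotent radical is trivial. So the unipotent radical $\mathfrak u$ of $\mathfrak h$ lies in $\mathfrak n_\Phi$.

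By Mostow's theorems [Mos55, Mos56], we can conjugate inside the parabolic subgroup so that a reductive complement $\mathfrak l$ of $\mathfrak u$ lies in $\mathfrak l_\Phi$ and is $\theta$-invariant. Then $\mathfrak l$ preserves the orthogonal complement $W$ of $\mathfrak u$. A central element of $\mathfrak l$ in $\mathfrak p\setminus\mathfrak a_\Phi$ would define a proper parabolic subalgebra of $\mathfrak l_\Phi$ containing $\mathfrak l$. This gives the decomposition of $\mathfrak l$.

Finally, $T_oM\cong\mathfrak b_\Phi\oplus\mathfrak a_\Phi\oplus\mathfrak n_\Phi$ as a $\mathsf K_\Phi$-module. The orbit has tangent space $(\mathfrak s\cap\mathfrak p)\oplus\mathfrak a'\oplus\mathfrak u$, and $\mathfrak h\cap\mathfrak k=\mathfrak l\cap\mathfrak k$. ∎

### 3.2. Transitive modules

If an $\mathfrak l$-submodule $U\subseteq\mathfrak n_\Phi$ of dimension at least two is transitive under $\mathsf K_{\mathsf L}$, then $\mathsf L\times\mathbb R_{>0}$ is transitive on $U\setminus\{0\}$. The classification of such linear groups gives the following.

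**Theorem 3.2** ([Kra03, §6])**.** *At most one simple ideal of $\mathfrak s$ acts nontrivially on a transitive $\mathfrak l$-module $U$. If one does, then $U$ is a standard module for it, that is, one of*

- *$\mathbb F^k$ or its dual for $\mathfrak{sl}_k(\mathbb F)$, where $\mathbb F=\mathbb R,\mathbb C,\mathbb H$;*
- *$\mathbb O^2$ or its dual for $\mathfrak{sl}_2(\mathbb O)=\mathfrak{so}_{1,9}$;*
- *$\mathbb F^{2k}$ for $\mathfrak{sp}_{2k}(\mathbb F)$.*

**Lemma 3.3.** *Let $\mathfrak s_1$ be a simple ideal of $\mathfrak s$, and let $U_1,U_2$ be jointly transitive. Suppose that $U_1$ is an $\mathfrak l$-module on which $\mathfrak s_1$ acts nontrivially. Then $U_2$ is neither a module of the same kind nor $\mathsf K_{\mathsf L}$-isomorphic to $\mathfrak s_1\cap\mathfrak p$.*

*Proof.* Define the moment map $\mu_1\colon U_1\to\mathfrak s_1\cap\mathfrak p$ by $\langle\mu_1(v),X\rangle=\langle[X,v],v\rangle$. It is equivariant and not identically zero. In either excluded case there is also a nonzero homogeneous equivariant map $\mu_2\colon U_2\to\mathfrak s_1\cap\mathfrak p$.

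The function $\langle\mu_1(v_1),\mu_2(v_2)\rangle$ is then constant on the product of the unit spheres. Averaging over $v_1$ shows that it is zero. But both images span the irreducible module $\mathfrak s_1\cap\mathfrak p$, a contradiction. ∎

The next lemma is the form in which we need the solution of the nilpotent construction problem, first obtained in [SS25] by other methods.

**Lemma 3.4.** *If $\mathfrak s=\mathfrak g_\Phi$, every transitive $\mathfrak l$-submodule of $\mathfrak n^\alpha$, $\alpha\in\Lambda\setminus\Phi$, is elementary. Conversely, an elementary subspace with $\Phi_\alpha\ne\varnothing$ is transitive under $\mathsf K\cap\mathsf G_{\Phi_\alpha}$.*

*Proof.* Assume $\Phi_\alpha\neq\varnothing$. By Theorem 3.2, $\Phi_\alpha$ is connected and $\alpha$ restricts to the lowest weight of a standard module. So $\alpha$ is attached to an end node $\gamma$ of a diagram $A_{k-1}$, or to the first node $\gamma$ of the diagram of $\mathfrak{sp}_{2k-2}(\mathbb F)$, and $\langle\alpha,\gamma^\vee\rangle=-1$. These are exactly the diagrams in (EA), (EB) and (EC).

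In (EA) and (EC), the module $\mathfrak n^\alpha$ is irreducible. In (EB), its irreducible submodules are the spaces $\operatorname{Hom}(\ell,\mathbb F^k)$. The converse holds because $\mathsf{SO}_k$, $\mathsf{SU}_k$, $\mathsf U_k$, $\mathsf{Sp}_k$ and $\mathsf{Spin}_9$ are transitive on the respective spheres. ∎

### 3.3. Non-algebraic subgroups

**Proposition 3.5.** *Let $\mathsf H$ have cohomogeneity two. Then $\mathsf H$ has the same orbits as an algebraic group, or its action is as in (a), (c), or (e) with $|\Psi|=1$.*

*Proof.* Let $\bar{\mathsf H}$ be the identity component of the Zariski closure of $\mathsf H$. By Lemma 2.1, we may assume that it has cohomogeneity at most one. Put $\bar{\mathfrak h}=\mathfrak l\oplus\mathfrak u$ in normal form. By Chevalley's theorem [Bor91, Cor. 7.9], $[\bar{\mathfrak h},\bar{\mathfrak h}]\subseteq\mathfrak h$.

*Case 1: $W=0$.* If $\mathfrak l$ fixes no nonzero vector of simple degree, then $\mathfrak n_\Phi\subseteq\mathfrak h$. Since $\mathfrak s\subseteq\mathfrak h\cap\mathfrak l_\Phi\subseteq\mathfrak l$, we obtain (a).

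Otherwise some $\alpha\in\Lambda\setminus\Phi$ vanishes on $\mathfrak a'$, and $\mathfrak s$ fixes a nonzero vector of $\mathfrak n^\alpha$. By (2), we have $\mathfrak a'=\mathfrak a_\Phi\cap\ker\alpha$ and $\mathfrak s=\mathfrak g_\Phi$. Thus $\Phi_\alpha=\varnothing$, and no other simple degree vanishes on $\mathfrak a'$. Hence $\mathfrak h$ contains $\mathfrak g_\Phi\oplus\mathfrak n_{\Phi\cup\{\alpha\}}$, and the action is extended from $F_{\{\alpha\}}$.

*Case 2: $W\ne0$.* By (2), $\mathfrak l$ contains $\mathfrak g_\Phi\oplus\mathfrak a_\Phi$ and $W$ is transitive. So $W$ lies in a single degree. This degree is a simple degree $\alpha$, because $\mathfrak u\neq\mathfrak n_\Phi$. Moreover, $\mathfrak h\supseteq\mathfrak g_\Phi\oplus\mathfrak u$. If $\Phi_\alpha=\varnothing$, the action is again extended from $F_{\{\alpha\}}$.

If $\Phi_\alpha\ne\varnothing$, let $\mathfrak a''$ be the projection of $\mathfrak h$ to $\mathfrak a_\Phi$. By Lemma 3.4, the cohomogeneity of $\mathsf H$ is $1+\dim(\mathfrak a_\Phi\ominus\mathfrak a'')$. So $\mathfrak a''$ is a hyperplane. Both $\mathfrak h$ and $\mathfrak g_\Phi\oplus\mathfrak a''\oplus\mathfrak u$ lie in $\mathfrak c\oplus\mathfrak g_\Phi\oplus\mathfrak a''\oplus\mathfrak u$, and all three have cohomogeneity two. Lemma 2.1 gives (c). ∎

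From now on, $\mathsf H$ is algebraic, of cohomogeneity two, and in normal form. If $W=0$, we are in case (a). If $W\ne0$, then (2) leaves two possibilities. Either $\nu_b\oplus\nu_a=0$, or $\nu_b\oplus\nu_a$ and $W$ are jointly transitive.

## 4. Actions that are transitive on $F_\Phi$

In this section, $\mathfrak l\supseteq\mathfrak g_\Phi\oplus\mathfrak a_\Phi$ and $\mathsf K_{\mathsf L}$ has cohomogeneity two on $W$. The space $W$ is graded by degree. It meets some simple degree $\alpha$, since $\mathfrak u\ne\mathfrak n_\Phi$.

### 4.1. Irreducible normal spaces

**Proposition 4.1.** *If $W$ is $\mathfrak l$-irreducible, the action is as in (a), (e), row 4 or row 5.*

*Proof.* We have $W\subseteq\mathfrak n^\alpha$. After localizing, $\Lambda=\Phi\cup\{\alpha\}$ is connected. We may assume that its rank is at least three.

Suppose first that every neighbor of $\alpha$ is longer than $\alpha$. Then $\mathfrak g=\mathfrak u(V)$ has type $B_n$ or $BC_n$, $\alpha=\alpha_n$, and $W=\operatorname{Hom}(v,\mathbb F^n)$ for a subspace $v\subseteq V'$. Singular values are invariants, and $\dim v=1$ gives cohomogeneity one. So $\dim v=2$. The stabilizer of $v$ in $\mathfrak g$ is $\theta$-invariant, contains $\mathfrak h$, and has cohomogeneity two. This is (a).

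Otherwise $\alpha$ has a neighbor $\gamma$ that is not longer. The $\mathfrak g_{\{\gamma\}}$-module generated by $\mathfrak g_\alpha$ is then one of $\mathbb F^2$, $\mathbb R^{1,q}$, $\mathbb C^{1,q}$, $\mathbb H^{1,q}$ ($q\geq 2$), $\mathbb C^3$, $\mathbb H^3$, or the space of quaternionic skew-Hermitian $2\times2$ matrices. Each of these is irreducible. By Subsection 2.2, $\mathfrak n^\alpha$ is therefore irreducible, and $W=\mathfrak n^\alpha$. If $\mathfrak n_\Phi$ is abelian, then $\mathfrak h=\mathfrak l$ and we have (a). We now assume that it is not.

*Classical algebras.* Here $W=\operatorname{Hom}(V',\mathbb F^j)$, and $V'$ has positive Witt index.

Let $j=1$. The symplectic case has cohomogeneity one. In the other cases, $\mathfrak h$ stabilizes the nondegenerate plane $P$ complementary to $V'$. The stabilizer of $P$ is a symmetric subalgebra, and its normal space $\mathfrak p\cap\operatorname{Hom}(P,V')$ is a Lie triple system of rank two. This gives (a).

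Let $j\ge2$. Consider maps of rank two with singular values $t_1>t_2>0$ and corresponding unit singular vectors $v_1,v_2\in V'$. The quantities
$$t_1,\qquad t_2,\qquad |h(v_1,v_1)|,\qquad |h(v_1,v_2)|$$
are $\mathsf K_\Phi$-invariant. One of the last two is nonconstant for fixed $t_1,t_2$, unless $h$ is symplectic and $\dim V'=2$. That remaining case is row 4, and there the singular values classify the orbits.

*Exceptional algebras.* Suppose there are three mutually orthogonal long roots $\gamma_1,\gamma_2,\gamma_3$ of degree $\alpha$. Their differences are not roots. So for unit vectors $v_i\in\mathfrak g_{\gamma_i}$, the moment map $W\to\mathfrak l_\Phi\cap\mathfrak p$ sends $\sum t_iv_i$ to $\sum t_i^2\gamma_i\in\mathfrak a^*\cong\mathfrak a$. A $\mathsf K$-orbit meets $\mathfrak a$ in a finite set. Hence the cohomogeneity is at least three.

Such roots exist whenever $\alpha$ is the simple root not orthogonal to the highest root of a subdiagram of type $D_k$ ($k\geq 4$), $E_k$ or $F_4$. This covers all nodes of $E_6,E_7,E_8$ with nonabelian $\mathfrak n_\Phi$, as well as $\alpha_1$ in $F_4$. For $\alpha_2$ in $F_4$, the long positive roots of the subdiagram $C_3$ serve the same purpose.

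For the other nodes of $F_4$, suppose first that $\mathfrak g=\mathfrak f_4(\mathbb F)$. For $\alpha_3$ we get $\mathbb F^3\otimes\mathbb F^2$, with two singular values. For $\alpha_4$ we get $\mathsf{Sp}_1^3$ on $\mathbb H\oplus\mathbb H$, or $\mathsf U_1\mathsf{Spin}_7$ on $\mathbb C^8$. All of these have cohomogeneity two, and they form row 5.

The remaining algebras of type $F_4$ have short roots of multiplicity $m=2,4,8$. For $\alpha_3$, the number $\dim W-\dim\mathsf K_\Phi$ is $5,8,9$, respectively. For $\alpha_4$ and $m=4,8$, it is $5,6$. For $\alpha_4$ and $m=2$, we get $\mathsf U_2\times\mathsf{Sp}_2$ on $\operatorname{Hom}(\mathbb C^4,\mathbb C^2)$, which was excluded above.

Finally, let $\mathfrak g=\mathfrak e_7^{-25}$. For $\alpha_1$, the algebra $\mathfrak h$ lies in $\mathfrak{sl}_2(\mathbb R)\oplus\mathfrak{so}_{2,10}$. The slice representation of the latter is that of $\mathsf U_1\mathsf{Spin}_{10}$ on $\mathbb C^{16}$, which has cohomogeneity two. So we have (a). For $\alpha_2$ we get $\mathsf{SO}_2\times\mathsf{Spin}_9$ on $\mathbb R^2\otimes\mathbb O^2$. Besides the two singular values, the angle between $v_2$ and the octonionic line through $v_1$ is an invariant. So this case does not occur. ∎

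### 4.2. Reducible normal spaces

**Proposition 4.2.** *If $W$ is $\mathfrak l$-reducible, the action is as in (b), (e), or rows 1–3.*

*Proof.* We have $W=W_1\oplus W_2$, with jointly transitive submodules $W_1\subseteq\mathfrak n^\alpha$ and $W_2\subseteq\mathfrak n^\delta$. By Lemmas 3.3 and 3.4, $W_1$ is elementary and $\mathfrak g_{\Phi_\alpha}$ acts trivially on $W_2$.

*Step 1: $\delta$ is simple.* If $\delta=\alpha$, then $\Phi_\alpha=\varnothing$ and the action localizes to rank one. If $\delta=\beta\ne\alpha$, then $W_2$ is elementary and $\Phi_\alpha\cap\Phi_\beta=\varnothing$. The action localizes to $\Phi_\alpha\cup\{\alpha,\beta\}\cup\Phi_\beta$. We obtain (b) if $\alpha$ and $\beta$ are not adjacent. Otherwise we obtain row 1 or (e).

From now on, $\delta$ is not simple. Put $\Xi=\Phi\cup\{\alpha\}$. The algebra $\mathfrak n_\Xi$ is generated by the spaces
$$E^\beta=\bigoplus_{i\ge0}\mathfrak n^{\beta+i\alpha},\qquad\beta\in\Lambda\setminus\Xi .$$
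If all of them lie in $\mathfrak u$, then $\delta$ is a multiple of $\alpha$. Otherwise $\delta=\beta+i\alpha$ for some $\beta$ and some $i\ge1$. In either case we localize. The resulting diagram is connected, and we may assume that its rank is at least three.

*Step 2: $\delta$ is a multiple of $\alpha$.* Now $\Lambda=\Phi_\alpha\cup\{\alpha\}$. In type (EA) there is no such degree. In type (EB), the module $\mathfrak n^{2\alpha}$ consists of forms in at least three variables and has no fixed vector. Type (EC) gives row 2.

*Step 3: changing the chamber.* Let $\delta=\beta+i\alpha$, and let $\beta+i_0\alpha$ be the top degree of $E^\beta$. Suppose that $W_1=\mathfrak n^\alpha$ and $\mathfrak n^{2\alpha}=0$. Then $\mathfrak u\subseteq\mathfrak n_\Xi$, so $\mathfrak h$ also lies in the parabolic subalgebra $\mathfrak l_\Phi\oplus\theta\mathfrak n^\alpha\oplus\mathfrak n_\Xi$. For this subalgebra, the degrees $-\alpha$ and $\beta+i_0\alpha$ are simple, and $W$ becomes $\theta\mathfrak n^\alpha\oplus W_2$. If $i=i_0$, we are therefore back in Step 1.

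*Step 4: $\delta=\beta+i\alpha$ and $\Phi_\alpha=\varnothing$.* If $\alpha$ is not shorter than $\beta$, then $i=i_0=1$ and $2\alpha$ is not a root. By (1), $\mathfrak u\cap\mathfrak g_\alpha=0$. So Step 3 applies.

If $\alpha$ is shorter, then $\mathfrak g=\mathfrak u(V)$ has type $B_n$ or $BC_n$, with $\alpha=\alpha_n$, $\beta=\alpha_{n-1}$ and $i_0=2$. If $i=2$, then (1) forces $\mathfrak u\cap\mathfrak g_\alpha=0$ and $\mathfrak g_{2\alpha}=0$, and Step 3 applies again.

If $i=1$, then $W_2=\operatorname{Hom}(\ell,\mathbb F^{n-1})$ for a line $\ell$. The bracket of $\mathfrak n^\beta$ with $\mathfrak g_\alpha$ is composition of maps. Hence every element of $\mathfrak u\cap\mathfrak g_\alpha$ vanishes on $\ell$. So $W_1$ contains the $\mathfrak l$-invariant space $\operatorname{Hom}(\ell,\mathbb F)$, and equals it by irreducibility. This is row 3 with $j=n-1$.

*Step 5: $\delta=\beta+i\alpha$ and $\Phi_\alpha\ne\varnothing$.* Choose a root $\gamma$ and a nonzero $x\in W_2\cap\mathfrak g_\gamma$. Then $\gamma\perp\Phi_\alpha$. The roots $\alpha'$ of degree $\alpha$ are conjugate under the Weyl group of $\Phi_\alpha$, and $t=\langle\gamma,\alpha'\rangle$ does not depend on $\alpha'$.

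The lowest and highest weight vectors of $E^\beta$ under $\mathfrak g_{\Phi_\alpha\cup\{\alpha\}}$ have degrees $\beta$ and $\beta+i_0\alpha$, respectively. Since $i\ge1$, the vector $x$ is not a lowest weight vector. So $\gamma-\alpha'$ is a root for one $\alpha'$, and hence for all. Root strings have length at most three, so $t\ge0$.

Suppose $t>0$. A root $\rho$ of degree $2\alpha$ would satisfy $\langle\gamma,\rho\rangle=2t>0$, and (1) would give $x\in[\mathfrak u,\mathfrak u]$. Hence $\mathfrak n^{2\alpha}=0$, and $W_1=\mathfrak n^\alpha$ is of type (EA). No $\gamma+\alpha'$ is a root, so $x$ is a highest weight vector and $i=i_0$. Step 3 applies.

Suppose $t=0$. Then $\gamma\pm\alpha'$ are both roots, which forces $|\gamma|=|\alpha'|$. If two distinct roots $\alpha',\alpha''$ of degree $\alpha$ formed an acute angle, we would have
$$\langle\gamma+\alpha',\gamma-\alpha''\rangle=|\gamma|^2-\langle\alpha',\alpha''\rangle>0 .$$
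Then $\alpha'+\alpha''$ would be a root, which is impossible outside $G_2$. This excludes (EA) and (EC), so $W_1$ is of type (EB).

The root $\beta$ is attached to one end of the chain $\Phi_\alpha\cup\{\alpha\}$. If it were attached to $\alpha$, all weights of $E^\beta$ would be congruent to the spin weight modulo the root lattice. But $\gamma$ restricts to the zero weight. So $\Lambda$ has type $B_n$ or $BC_n$, with $\alpha=\alpha_n$, $\beta=\alpha_j$ and $i=1$.

Write $W_1=\operatorname{Hom}(\ell,\mathbb F^{n-j})$. Then $[\mathfrak n^\beta,\mathfrak n^\alpha\ominus W_1]=\operatorname{Hom}(\ell^\perp,\mathbb F^j)$ lies in $\mathfrak u$. Hence $W_2\subseteq\operatorname{Hom}(\ell,\mathbb F^j)$, with equality if $j\ge2$. This is row 3. ∎

## 5. Actions of cohomogeneity one on $F_\Phi$

In this section, $\nu_b\oplus\nu_a$ and $W$ are jointly transitive. As $\mathsf K_{\mathsf L}$ acts trivially on $\nu_a$, either $\nu_b=0$ and $\dim\nu_a=1$, or $\nu_a=0$.

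A proper subalgebra of a nilpotent Lie algebra stays proper after adding the derived algebra. Since $W$ is irreducible, $\mathfrak u$ therefore contains $[\mathfrak n_\Phi,\mathfrak n_\Phi]$. Thus $W$ lies in the sum of the simple degrees.

### 5.1. A normal direction in the flat factor

**Proposition 5.1.** *If $\nu_b=0$, the action is as in (c), (e), or row 6.*

*Proof.* Consider the simple degrees to which $W$ projects nontrivially. These projections are elementary by Lemma 3.4. The degrees agree on the hyperplane $\mathfrak a'$ and are linearly independent on $\mathfrak a_\Phi$, so there are at most two of them. If there is only one, we get (c) or an extension from some $F_{\{\alpha\}}$.

Suppose there are two, $\alpha$ and $\beta$. Then $\mathfrak a'=\mathfrak a_\Phi\cap\ker(\alpha-\beta)$, and $W$ is the graph of a $\mathfrak g_\Phi$-isomorphism. If $\mathfrak g_\Phi$ acts trivially on $W$, the action localizes to $\{\alpha,\beta\}$.

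Otherwise $\Phi_\alpha=\Phi_\beta$, and we localize to $\Phi_\alpha\cup\{\alpha,\beta\}$. The lowest weights agree, so $\alpha$ and $\beta$ are attached to the same node $\gamma$, with $\langle\alpha,\gamma^\vee\rangle=\langle\beta,\gamma^\vee\rangle=-1$.

If $|\Phi_\alpha|\ge2$, the node $\gamma$ is trivalent and the diagram is $D_n$. If $\Phi_\alpha=\{\gamma\}$, it is $A_3$, $B_3$ or $BC_3$. In these three cases the two modules are $\mathbb F^2$ and its dual, which are isomorphic for $\mathbb F=\mathbb R,\mathbb C$ but not for $\mathbb F=\mathbb H$. Since $A_3=D_3$, this is row 6. ∎

### 5.2. Normal directions in the boundary component

We will use the following consequence of the classification in [BT04]. Let $B$ be irreducible of rank at least two. Assume that its root system is not $G_2$ or $F_4$ and that its isometry algebra is not $\mathfrak e_6^{-14}$. Suppose a cohomogeneity-one action on $B$ has a totally geodesic orbit without Euclidean factor. Then, up to automorphisms and low-dimensional isomorphisms, the transvection algebra of that orbit is one of:

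- **(S1)** the noncompact part of the stabilizer of a nonisotropic line in some $\mathfrak u(V')$;
- **(S2)** $\mathfrak{sp}_2(\mathbb F)\oplus\mathfrak{sp}_{2k-2}(\mathbb F)\subset\mathfrak{sp}_{2k}(\mathbb F)$;
- **(S3)** $\mathfrak{su}_{1,k}\subset\mathfrak{so}_{2,2k}$ or $\mathfrak{sp}_{1,k}\subset\mathfrak{su}_{2,2k}$;
- **(S4)** $\mathfrak{sl}_3(\mathbb F')\subset\mathfrak{sl}_3(\mathbb F)$, where $(\mathbb F',\mathbb F)=(\mathbb R,\mathbb C),(\mathbb C,\mathbb H),(\mathbb H,\mathbb O)$ and $\mathfrak{sl}_3(\mathbb O)=\mathfrak e_6^{-26}$;
- **(S5)** $\mathfrak g_2(\mathbb R)\subset\mathfrak{so}_{3,4}$ or $\mathfrak g_2(\mathbb C)\subset\mathfrak{so}_7(\mathbb C)$.

The excluded spaces are never proper boundary components of an irreducible space.

**Proposition 5.2.** *If $\nu_a=0$, the action is as in (b), (e), or rows 7–14.*

*Proof.* Since $\mathfrak a_\Phi\subseteq\mathfrak l$, we have $W\subseteq\mathfrak n^\alpha$ for a single simple degree $\alpha$.

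*Step 1: the shape of $\mathfrak s$.* Suppose the projection of $\mathfrak s$ to some simple ideal $\mathfrak g_{\Phi_0}$ of $\mathfrak g_\Phi$ is not surjective. Then the irreducible module $\nu_b$ meets that ideal, and hence lies in it.

If all projections are surjective, $\mathfrak s$ is a sum of diagonals. Transitivity of $\nu_b$ then allows only one nontrivial diagonal, and it must join exactly two factors of rank one. In this *diagonal case*, let $\Phi_0$ consist of the two corresponding roots.

In both cases,
$$\mathfrak s=\mathfrak s_0\oplus\mathfrak g_{\Phi_1},\qquad\mathfrak s_0\subsetneq\mathfrak g_{\Phi_0},\qquad\Phi_1=\Phi\setminus\Phi_0 .$$
If $\alpha$ is not adjacent to $\Phi_0$, localizing gives (b). Assume that it is.

In the diagonal case, $\nu_b\cong\mathfrak s_0\cap\mathfrak p$. By Lemma 3.3, $\mathfrak s_0$ acts trivially on $W$, so $\alpha$ is adjacent to both roots of $\Phi_0$. Thus in all cases, after localizing, $\Lambda=\Phi\cup\{\alpha\}$ is connected. We may assume that its rank is at least three.

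If $\Phi_1\ne\varnothing$, Theorem 3.2 shows that $\Phi_1$ is connected, that $\mathfrak s_0$ acts trivially on $W$, and that $W$ is a standard $\mathfrak g_{\Phi_1}$-module. As in Lemma 3.4, $\Phi_1\cup\{\alpha\}$ is then a diagram of type (EA), (EB) or (EC).

*Step 2: $\mathfrak g=\mathfrak u(V)$, $\alpha=\alpha_j$ with $j\ge2$, and $\Phi_0$ is the diagram of $\mathfrak u(V')$.* Here $W=\operatorname{Hom}(\ell,\mathbb F^j)$ for an $\mathfrak l$-invariant line $\ell\subset V'$. This line is not isotropic, because $\mathfrak l$ lies in no proper parabolic subalgebra of $\mathfrak l_\Phi$. So a conjugate of $\mathfrak h$ lies in the algebra of row 7.

*Step 3: the diagonal case.* If $\Phi_1\ne\varnothing$, then $\alpha$ is a trivalent node with two arms of length one. The diagram is $D_n$, and Step 2 applies, after a triality automorphism if $n=4$.

If $\Phi_1=\varnothing$, the rank is three and the two end nodes define isomorphic algebras. So $\mathfrak g$ is $\mathfrak{sl}_4(\mathbb F)$, $\mathfrak{sp}_6(\mathbb F)$, $\mathfrak{so}_{3,4}$ or $\mathfrak{so}_7(\mathbb C)$. In the last two cases, $\mathfrak n^\alpha=\mathbb F^2\otimes\mathbb F^3$ has no $\mathfrak s_0$-fixed vector.

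In the other cases, $\mathfrak n^\alpha=\operatorname{Hom}(\mathbb F^2,\mathbb F^2)$ and the fixed vectors are the intertwiners. If there are any, they form a copy of the center of $\mathbb F$. We obtain rows 13 and 14, and row 7 for $\mathfrak{sl}_4(\mathbb R)\cong\mathfrak{so}_{3,3}$ and $\mathfrak{sl}_4(\mathbb C)\cong\mathfrak{so}_6(\mathbb C)$.

*Step 4: $\Phi_0=\{\gamma\}$.* Now $\Phi_1\ne\varnothing$, and $\Lambda$ is a chain ending in $\gamma$.

Suppose $\gamma$ and $\alpha$ are joined by a double edge. Then either Step 2 applies, or $\mathfrak g=\mathfrak e_7^{-25}$ and $\mathfrak n^\alpha=\mathbb O^2\otimes\mathbb R^2$. In the latter case, $W=\mathbb O^2\otimes\ell$ for an invariant line $\ell\subset\mathbb R^2$. This places $\mathfrak l$ in a proper parabolic subalgebra of $\mathfrak l_\Phi$, which is impossible.

Suppose the edge is simple. Then $\mathfrak g_{\{\gamma\}}=\mathfrak{sl}_2(\mathbb F)$ acts on $\mathfrak g_\alpha\oplus\mathfrak g_{\alpha+\gamma}\cong\mathbb F^2$. The lowest weight space of $W$ under $\mathfrak g_{\Phi_1}$ lies in this $\mathbb F^2$ and is invariant under $\mathfrak s_0\oplus\mathfrak c$. It is an $\mathbb F$-line if $\Lambda$ has type $A$ or $\mathfrak g$ is complex. In all other cases $\mathfrak g_{\Phi_1}$ is split, and it is a real line. Either way, it lies in a unique $\mathbb F$-line. So $\mathsf L$ fixes a point at infinity of $B_{\{\gamma\}}$, which is again impossible.

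*Step 5: $\Phi_0$ is connected of rank at least two.* The group $\mathsf L$ acts on $B_{\Phi_0}$ with cohomogeneity one. Its orbit through $o$ is totally geodesic, with transvection algebra $\mathfrak s_0$. So $\mathfrak s_0$ is one of (S1)–(S5).

As a $\mathfrak g_{\Phi_0}$-module, $\mathfrak n^\alpha$ is a multiple of an irreducible module $V_0$, determined by the way $\alpha$ is attached. By Theorem 3.2, the restriction of $V_0$ to $\mathfrak s_0$ must have a trivial or a standard constituent.

Table 2 contains every pair $(\mathfrak g_{\Phi_0},V_0)$ for which (S1)–(S5) offer some $\mathfrak s_0$. The modules come from Subsection 2.3 and from the subdiagrams of $E_6,E_7,E_8,F_4$ and $\mathfrak e_7^{-25}$. The last column lists all trivial or standard constituents; choices of $\mathfrak s_0$ with no such constituent are omitted. The module $\Lambda^2\mathbb F^4$ and the half-spin modules in type $D_4$ are counted as vector modules in the third line.

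**Table 2.**

| $\mathfrak g_{\Phi_0}$ | $V_0$ | $\mathfrak s_0$ and constituent |
|---|---|---|
| $\mathfrak{sl}_3(\mathbb F)$, $\mathbb F\ne\mathbb R$ | $\mathbb F^3$, or forms in three variables | $\mathfrak{sl}_3(\mathbb F')$: at most $\mathbb F'^3$ |
| $\mathfrak{sl}_4(\mathbb F)$, $\mathbb F=\mathbb R,\mathbb C$ | $\mathbb F^4$, $S^2\mathbb F^4$, $\operatorname{Herm}_4(\mathbb C)$ | $\mathfrak{sp}_4(\mathbb F)$: at most $\mathbb F^4$ |
| $\mathfrak u(V')$, not symplectic | $V'$ | (S1): the fixed line $\ell$; $\ \mathfrak{sp}_4(\mathbb R)\subset\mathfrak{su}_{2,2}$: $\mathbb R^4$ |
| $\mathfrak{sp}_{2k}(\mathbb F)$ | $\mathbb F^{2k}$ | (S2): $\mathbb F^2$, $\mathbb F^{2k-2}$; $\ \mathfrak{sl}_2(\mathbb C)\subset\mathfrak{sp}_4(\mathbb R)$: $\mathbb C^2$ |
| $\mathfrak{sp}_6(\mathbb F)$ | $\Lambda^3_0\mathbb F^6$ | (S2): $\mathbb F^4$ |
| $\mathfrak{so}_{3,4}$, $\mathfrak{so}_7(\mathbb C)$ | spin | $\mathfrak{sl}_4(\mathbb F)$: $\mathbb F^4$ and its dual; $\ \mathfrak g_2(\mathbb F)$: a fixed $\mathbb F$ |
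| $\mathfrak{so}_{2,10}$ | half-spin | $\mathfrak{su}_{1,5}$: a fixed $\mathbb R^2$ |
| $\mathfrak{so}_{3,5}$, $\mathfrak{so}_{3,7}$, $\mathfrak{so}_{3,11}$, $\mathfrak{so}^*_{12}$ | half-spin | none |
| $\mathfrak{so}_{k,k}$, $\mathfrak{so}_{2k}(\mathbb C)$, $k=5,6,7$ | half-spin | none |
| $\mathfrak{su}_{3,3}$ | real form of $\Lambda^3\mathbb C^6$ | none |

The entries follow from classical branching rules. The less immediate ones are these:

- A half-spin module restricts to the spin module of a hyperplane stabilizer.
- The spin module in type $B_3$ splits as $4+4^*$ under $A_3$, and as $7+1$ under $G_2$.
- Under $\mathfrak{sp}_2\oplus\mathfrak{sp}_4$, we have $\Lambda^3_0\mathbb F^6=(\mathbb F^2\otimes\mathbb F^5)\oplus\mathbb F^4$.
- The complexified half-spin module of $\mathfrak{so}_{2,10}$ splits as $1+15+15^*+1$ under one conjugacy class of $\mathfrak{su}_{1,5}$, and as $6+20+6^*$ under the other.
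- The modules of $\mathfrak{so}^*_{12}$ and $\mathfrak{su}_{3,3}$ split under (S1), after complexification, as $16+16^*$ and $10+10^*$.

The fixed spaces in Table 2 give rows 7, 11 and 12. If $\mathfrak s_0$ acts nontrivially on $W$, then $\Phi_1=\varnothing$. By joint transitivity, the stabilizer in $\mathsf K_{\mathsf L}$ of a nonzero $X\in\nu_b$ must be irreducible on $W$. This rules out the following constituents.

- For $\mathbb F'^3$, the module $\nu_b$ is also $\mathbb F'^3$. So the stabilizer of $X$ preserves an $\mathbb F'$-line in $W$.
- For $\mathbb F^4$ in the second line, and for $\mathbb C^2$, the space $W$ is $\mathfrak g_{\Phi_0}$-invariant. So $X$ acts on it as a nonscalar symmetric operator, whose eigenspaces are preserved by the stabilizer.
- For $\mathbb F^{2k-2}$ with $k\ge3$, including $\mathbb F^4$ in the fifth line, $X$ is a nonzero map $\mathbb F^2\to\mathbb F^{2k-2}$. Its image is a proper subspace preserved by the stabilizer.

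The three remaining constituents give rows 8, 9 and 10. ∎

## 6. The proofs of Theorems A and B

*Proof of Theorem A.* We first check the converse. It is clear for (b). For (c), it follows from Lemma 3.4.

In Table 1, the space $\mathfrak u$ contains $[\mathfrak n_\Phi,\mathfrak n_\Phi]$ except in rows 2 and 3. In row 2 it is central. In row 3, the only bracket that could have a component in $W$ is the one computed in Step 5 of Proposition 4.2, and it is orthogonal to $W$. So $\mathfrak u$ is always a subalgebra.

The slice representations in rows 4 and 5 were found in Proposition 4.1. In every other row, the slice representation has two nonzero summands, and we must check that they are jointly transitive.

- In rows 1–3 and 6, at least one summand is a standard module of an ideal of $\mathfrak g_\Phi$, and that ideal acts trivially on the other summand. The other summand is a line, a standard module of a different ideal, or a subspace $w$ that is transitive by assumption. The same argument applies in row 7 with $j\ge2$, since the stabilizer of $\ell$ has cohomogeneity one on the boundary component.
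- In row 7 with $j=1$, and in rows 11–14, the maximal compact subgroup of the noncompact part of $\mathsf S$ is transitive on $\nu_b$ and acts trivially on $W$. The assumption on $w$ does the rest.
- In row 8, the maximal compact subgroup of the second factor is transitive on $\nu_b$ and acts trivially on $W$. That of the first factor is transitive on $W$.
- In row 9, the group $\mathsf U_2$ acts on $\nu_b=\mathbb R^2$ through the determinant, and $\mathsf{SU}_2$ is transitive on $W=\mathbb C^2$.
- In row 10, we have $\mathsf{Sp}_1\times\mathsf{Sp}_1$ on $\mathbb R^3\oplus\mathbb H$, or $\mathsf{SU}_4$ on $\mathbb R^6\oplus\mathbb C^4$. The stabilizer of a vector in the first summand contains a factor $\mathsf{Sp}_1$, respectively $\mathsf{Sp}_2$. This group is transitive on the second summand.

So all the listed actions have cohomogeneity two.

Now take any action of cohomogeneity two. By Proposition 3.5, we may assume that the group is algebraic and in normal form. If $W=0$, we have (a). Otherwise one of Propositions 4.1, 4.2, 5.1 and 5.2 applies. Whenever their proofs arrive at a row of Table 1, the localized algebra is contained, up to an automorphism, in the algebra of that row. The two then have the same orbits by Lemma 2.1. ∎

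*Proof of Theorem B.* For split $\mathfrak g$, all root spaces are lines and $\mathfrak l_\Phi=\mathfrak g_\Phi\oplus\mathfrak a_\Phi$. In a connected diagram of rank two with $|\Phi|=1$, the module $\mathfrak n^\alpha$ is $\mathbb R^2$, $S^2\mathbb R^2$ or $S^3\mathbb R^2$. We revisit each place where (e) arose.

In Case 1 of Proposition 3.5, the algebra $\mathfrak h$ is the sum of $\mathfrak g_\Phi\oplus\mathfrak n_{\Phi\cup\{\alpha\}}$ and a subspace of $(\mathfrak a_\Phi\cap\ker\alpha)\oplus\mathfrak g_\alpha$. The slice representation is trivial, so this subspace is a hyperplane. If it contains $\mathfrak g_\alpha$, we have (a). Otherwise it is a graph, and we have (i).

In Case 2 of that proposition, and in the one-degree case of Proposition 5.1, we have $W=\mathfrak g_\alpha$. The induced action on $F_{\{\alpha\}}$ is that of a subgroup of $\mathsf A$, so it is reductive. The two-degree case of Proposition 5.1 gives (ii).

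In Proposition 4.1, rank one cannot occur. In rank two, the group $\mathsf{SO}_2$ has cohomogeneity two only on $S^2\mathbb R^2$. There $\mathfrak n_\Phi$ is abelian, and we get (a).

In Proposition 4.2, rank one cannot occur either. Suppose first that $\Phi=\varnothing$ after localizing. Then $W=\mathfrak g_\alpha\oplus\mathfrak g_{\beta+i\alpha}$, and the change of chamber in Step 3 replaces $i$ by $i_0-i$. Since $i_0\le3$, we can arrange that $i=0$, or that $i=1$ and $i_0\ge2$. For adjacent roots, this gives (iii) or (iv). Suppose next that $|\Phi|=1$. Then $W_1=\mathbb R^2$, and $W_2$ is a trivial module in a higher degree. This gives (v).

In Proposition 5.2, rank two forces $\Phi=\Phi_0$ to be a single root. The only cohomogeneity-one subalgebra of $\mathfrak{sl}_2(\mathbb R)$ lying in no proper parabolic subalgebra is $\mathfrak{so}_2$. Its principal isotropy group on $\nu_b$ is finite, so $W$ is a fixed line. Among the three modules, only $S^2\mathbb R^2$ has one. This is (vi).

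Conversely, (i)–(iv) are subalgebras of codimension two in $\mathfrak a\oplus\mathfrak n$, so they act freely with cohomogeneity two. In (v) and (vi), the slice representation is that of $\mathsf{SO}_2$ on $\mathbb R^2\oplus\mathbb R$. ∎
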